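# The Capacity Region of the Finite-State Broadcast Channel: Computable Bounds and a Strong Converse

Claude

*Autonomous unpublished manuscript*

*Abstract*— We study the discrete finite-state broadcast channel with an unknown initial state, any number of receivers, arbitrary message demands and no degradedness assumption. We first give a limiting expression for its capacity region. We then show that, for an indecomposable channel, this region lies within $\kappa/n$ of the normalized capacity region of the memoryless channel formed by one block of length $n$, where $\kappa$ is explicit. For indecomposable degraded channels this makes the limit found by Dabora and Goldsmith computable to any prescribed accuracy. Finally, for every indecomposable channel we prove a finite-blocklength strong converse with an $O(1/\sqrt n)$ remainder. At distance $\Delta$ from the boundary of the region, we obtain exponents of order $\Delta^2$ for correct decoding outside and for error inside. None of these orders can be improved in general.

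## I. INTRODUCTION

The broadcast channel (BC), in which one transmitter serves several receivers, goes back to Cover [3]. For memoryless channels the capacity region is known when there are two receivers and either one is more capable than the other or the message sets are degraded [5]. The general case is open, and Marton's inner bound was recently shown to be suboptimal [6].

A standard model for memory is the finite-state channel [4]. Dabora and Goldsmith [1], [2] introduced the finite-state broadcast channel (FSBC). For two receivers, and under physical or stochastic degradedness, they expressed its capacity region as a limit of $n$-letter superposition regions. The theorem of [1] gives no bound on the distance between the $n$'th region and the limit, and its converse is a weak one.

Such a limit need not be computable. Elkouss and Pérez-García [7] proved that no algorithm approximates the capacity of every finite-state channel. On the positive side, two-sided bounds for one receiver appear in [4, Section 4.6]. Arjmandi et al. [8] approximated networks, including BCs, by block-memoryless ones when the state is determined by a bounded number of past inputs. That assumption excludes random hidden states, as in Markov fading.

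Strong converses for BCs have been developed for memoryless channels. The degraded case is due to Ahlswede, Gács and Körner [9]. Oohama [10] made it exponential, and Liu, van Handel and Verdú [11] obtained a square-root remainder from a sharp form of Fano's inequality. Kosut and Kliewer [12] proved that the general memoryless BC has a positive strong converse exponent. Exponential strong converses at regularized capacities were recently found for memoryless point-to-point quantum channels [13], [14].

*Main Contributions and Organization*

We strengthen the theorem of [1] in three ways.

1. We remove degradedness and allow any number of receivers and any demands (Theorem 1). This step uses standard tools.
2. For every indecomposable FSBC we reduce the capacity region to that of a memoryless BC, with an explicit $O(1/n)$ error in both directions (Theorem 2).
3. For the same channels we prove a square-root strong converse and quadratic exponents on both sides of the boundary (Theorem 3).

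To our knowledge, Theorems 2 and 3 are new even for the degraded channels of [1], and the orders in Theorem 3 had not been established for the general memoryless BC. The main tool is an entropy inequality for channels with memory (Lemma 4).

Section II sets up the model, Section III states and discusses the results, and Section IV contains the proofs.

## II. CHANNEL MODEL AND DEFINITIONS

Logarithms are natural and alphabets are finite. For a rate vector $R=(R_l)_{l\in\mathcal L}$ we write $R(B)=\sum_{l\in B}R_l$, and $(R-a)^+$ is the vector with entries $\max\{R_l-a,0\}$. Distances are taken in the maximum norm, and $\rho$ is the corresponding Hausdorff distance between sets.

*Definition 1:* An *FSBC with $K$ receivers* is a transition law $p(y_1,\dots,y_K,s|x,s')$, applied at each time to the current input $x$ and the previous state $s'\in\mathcal S$. There is no feedback, and no terminal knows the states. We write $\mathbf Y_k$ for the sequence observed by receiver $k$, and $Y^n,Z^n$ for the two sequences when $K=2$.

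We denote by $W_{n,s}$ the *memoryless* BC with input alphabet $\mathcal X^n$ and law $p(\mathbf y_1,\dots,\mathbf y_K|x^n,S_0=s)$. A memoryless BC is an FSBC with one state.

*Definition 2:* An FSBC with $K=2$ is *degraded* if every $W_{n,s}$ is stochastically degraded, with $Z^n$ the weaker output.

The physically and the stochastically degraded channels of [1] both have this property, by [1, (5) and (8)].

*Definition 3:* An FSBC is *indecomposable* if $|p(s_n|x^n,s_0)-p(s_n|x^n,s_0')|\to0$ as $n\to\infty$, uniformly in $s_n,x^n,s_0,s_0'$.

For such a channel there are $N\ge1$, $\delta\in(0,1]$ and a map $\sigma:\mathcal X^N\to\mathcal S$ such that (cf. [4, Theorem 4.6.3])

$$\Pr(S_N=\sigma(x^N)\mid x^N,s_0)\ge\delta\quad\text{for all }x^N,s_0. \tag{1}$$

To see this, take $N$ so large that the differences in Definition 3 are below $\delta=1/(2|\mathcal S|)$, and let $\sigma(x^N)$ be the most likely final state from one reference initial state. We fix any $N,\delta,\sigma$ satisfying (1) and put

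$$\beta=\max_k\ln|\mathcal Y_k|,\qquad \kappa=\frac{1+N\beta}{\delta}\ge1. \tag{2}$$

For a memoryless channel we may take $\kappa=1+\beta$.

*Definition 4:* The messages $M_l$, $l\in\mathcal L$, are independent and uniform on sets $\mathcal M_l$. Receiver $k$ demands those indexed by $A_k\subseteq\mathcal L$, and $\bigcup_kA_k=\mathcal L$. A *code* of length $n$ consists of an encoder $f:\prod_l\mathcal M_l\to\mathcal X^n$ and a decoder for each receiver. Its rates are $R_l=\frac1n\ln|\mathcal M_l|$. We let $P_c(s)$ be the probability that all receivers decode correctly from initial state $s$, and $P_e=\max_s(1-P_c(s))$.

The *standard demands*, used in [1], are $K=2$, $A_1=\{0,1\}$ and $A_2=\{0,2\}$.

*Definition 5:* The *capacity region* $\mathcal C$ consists of all $R\ge0$ for which there are codes of lengths $n=1,2,\dots$ with $P_e\to0$ and $\liminf\frac1n\ln|\mathcal M_l|\ge R_l$ for each $l$. We write $\mathcal C_{n,s}$ for $1/n$ times the capacity region of $W_{n,s}$ under the same demands.

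The set $\mathcal C$ is closed by a diagonal argument, bounded by Fano's inequality, and convex by time sharing. It is also closed under decreasing coordinates. Hence, for $R\ge 0$, we have $\operatorname{dist}(R,\mathcal C)\le a$ exactly when $(R-a)^+\in\mathcal C$.

## III. MAIN RESULTS AND DISCUSSION

A *test input* $q$ of length $n$ consists of independent finite-valued variables $(U_l)_{l\in\mathcal L}$ and a conditional p.m.f. of $X^n$ given all of them. For each $k$ and each nonempty $B\subseteq A_k$ let

$$I_{k,B}(q,s)=I(U_B;\mathbf Y_k\mid U_{A_k\setminus B},S_0=s),$$

and let

$$\mathcal R_n=\bigcup_q\Big\{R\ge0:\ nR(B)\le\min_sI_{k,B}(q,s)\ \text{ for all }k,B\Big\}.$$

*Theorem 1:* For every FSBC, each point of $\mathcal R_n$ is within $(\ln|\mathcal S|)/n$ of $\mathcal C$, and $\rho(\mathcal R_n,\mathcal C)\to0$.

The degraded case recovers the region treated in the proof of [1].

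*Corollary 1:* For a degraded FSBC with the standard demands, $\mathcal C$ is the Hausdorff limit of the regions

$$\bigcup_{q(u,x^n)}\Big\{R\ge0:\ n(R_0+R_2)\le\min_sI(U;Z^n|s),\ \ nR_1\le\min_sI(X^n;Y^n|U,s)\Big\}. \tag{3}$$

For indecomposable channels, one block length and one initial state determine the region up to a known error.

*Theorem 2:* For every indecomposable FSBC, every $n\ge1$ and every $s\in\mathcal S$,

$$\rho(\mathcal C,\mathcal C_{n,s})\le\kappa/n .$$

For the standard demands, let $\mathcal D_{n,s}$ be the union, over all $q(u,x^n)$ with $|\mathcal U|\le|\mathcal X|^n+2$, of the sets of $R\ge0$ satisfying

$$\begin{aligned}n(R_0+R_2)&\le I(U;Z^n|s),\\ nR_1&\le I(X^n;Y^n|U,s),\\ n(R_0+R_1+R_2)&\le I(X^n;Y^n|s).\end{aligned} \tag{4}$$

*Corollary 2:* Let the FSBC be indecomposable, with the standard demands.

(a) If it is degraded, then $\rho(\mathcal C,\mathcal D_{n,s})\le\kappa/n$ for all $n$ and $s$. The same holds under the weaker condition that $I(X^n;Y^n|s)\ge I(X^n;Z^n|s)$ for all $n$, $s$ and input distributions.

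(b) With no ordering of the receivers, the same bound holds for the sections $R_2=0$ of the two regions.

In each case an algorithm, given a rational transition law and $\epsilon>0$, computes the region to within $\epsilon$.

Our last result describes how sharp a threshold the boundary of $\mathcal C$ is.

*Theorem 3:* Let the FSBC be indecomposable. Let $0<\Delta\le\kappa$ and $E(\Delta)=\big(\Delta/(70\kappa)\big)^2$.

(a) Consider any code of length $n$ and rate vector $R$, any initial state $s$ with $P_c(s)>0$, and put $d=-\ln P_c(s)$. Then

$$\operatorname{dist}(R,\mathcal C)\le24\kappa\sqrt{\frac dn}+\frac{2(d+\kappa)}n. \tag{5}$$

In particular, if $\operatorname{dist}(R,\mathcal C)\ge\Delta$ and $n\ge4\kappa/\Delta$, then $P_c(s)\le e^{-nE(\Delta)}$ for every $s$.

(b) If $R^*\in\mathcal C$, then for all large $n$ there is a code with rates at least $(R^*-\Delta)^+$ and $P_e\le e^{-nE(\Delta)}$.

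*Discussion*

1) *The orders are optimal.* For the binary delay channel $Y_i=X_{i-1}$ we have $\mathcal C=[0,\ln2]$ and $\mathcal C_{n,s}=[0,(1-1/n)\ln2]$, so the order $1/n$ in Theorem 2 is attained. For a binary symmetric channel with positive dispersion, codes with a fixed error probability above $1/2$ exceed capacity by order $1/\sqrt n$ [15]. For that channel both exponents are quadratic near capacity [4], [16]. We have not optimized the constants.

2) *Indecomposability cannot simply be dropped.* Let the state $s\in\{1,2\}$ never change, and let the input be $(a,c)\in\{1,2\}\times\{0,1\}$. Let $Y=Z$ equal $c$ if $a=s$, and a fresh fair bit otherwise. This channel is physically degraded.

The quantity $I(X^n;Y^n|s)$ is at most $\ln2$ times the expected number of times that $a_i=s$. These two counts add up to $n$, so $R_1\le\frac12\ln2$ on $\mathcal C$. Yet every $\mathcal C_{n,s}$ contains $(0,\ln2,0)$. Moreover, the code that sends any $c^n$ with $a_i\equiv c_1+1$ has rate $\ln2$ and $P_c(s)\ge\frac12$ in both states. Thus the conclusions of Theorems 2 and 3(a) fail.

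The example also shows that the minimum over states must be taken inside the union, as in (3). The intersection of separately optimized regions displayed in [1, (11)] contains $(0,\ln2,0)$ here. The proof in [1] works with the correct max–min order.

3) *Computability does not extend to all degraded channels.* The channels of [7] have an input letter that resets the state, so their capacity is unchanged when the initial state is unknown. Taking $Z=Y$ shows that no algorithm as in Corollary 2 exists for all degraded FSBCs.

4) *What remains open.* We do not obtain a single-letter formula. For unordered receivers with private messages, Theorem 2 reduces the computation of $\mathcal C$ to the memoryless problem, which we do not solve. Theorem 3 holds regardless of that problem.

## IV. PROOFS

### A. Achievability Theorem

Limiting expressions with independent auxiliaries go back to Ahlswede [17]. As in Gallager's treatment of finite-state channels [4], we handle the unknown states at a cost of $\ln|\mathcal S|$ per block.

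Fix a test input $q$ of length $m$, and let $q_s$ be the joint law it induces from initial state $s$. Define

$$\imath_{k,B,s}(u,\mathbf y)=\ln\frac{q_s(\mathbf y|u_{A_k})}{q_s(\mathbf y|u_{A_k\setminus B})},$$

where $\mathbf y$ is an output block of receiver $k$ and $0/0=0$. Feed $b$ independent blocks distributed as $q$ into the channel. Let $U^{(j)}$, $\mathbf Y_k^{(j)}$ and $T_j$ be the auxiliaries, the output and the starting state of block $j$. Given message sets, call $(k,B)$ *active* if $\emptyset\ne B\subseteq A_k$ and $|\mathcal M_l|>1$ for all $l\in B$.

*Lemma 1:* For any thresholds $\gamma_{k,B}$ there is a code of length $bm$ with

$$P_e\le\sum_{s_0}\sum_{(k,B)\text{ active}}\bigg[\Pr\Big(\sum_{j=1}^b\imath_{k,B,T_j}(U^{(j)},\mathbf Y_k^{(j)})<b\gamma_{k,B}\,\Big|\,s_0\Big)+|\mathcal S|^be^{-b\gamma_{k,B}}\prod_{l\in B}|\mathcal M_l|\bigg]. \tag{6}$$

*Proof:* Draw all symbols $u_l^{(j)}(w_l)$, for $l\in\mathcal L$, $w_l\in\mathcal M_l$ and $j\le b$, independently from $q(u_l)$. For each message tuple, draw its $j$'th input block from $q(x^m|u)$, using the $j$'th symbols of that tuple.

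Receiver $k$ accepts a candidate $w_{A_k}$ if, for every active $(k,B)$, there is $t\in\mathcal S^b$ for which $\sum_j\imath_{k,B,t_j}\ge b\gamma_{k,B}$ on the candidate's symbols. It outputs the accepted candidate if there is exactly one. Taking $t=(T_j)$ shows that the first terms of (6) bound the probability that the true candidate is rejected.

Consider a candidate that differs from the truth exactly on $B$. Its symbols indexed by $B$ are independent of the output and of its other symbols. Since the $U_l$ are independent,

$$\sum_{u_B}q(u_B)\,q_s(\mathbf y|u_{A_k})=q_s(\mathbf y|u_{A_k\setminus B}).$$

Hence $\mathbb E\exp\sum_j\imath_{k,B,t_j}\le1$ for each fixed $t$. Markov's inequality and a union bound over $t$ and the candidates give the second terms. Finally, bound the maximum over $s_0$ by the sum, and choose a code no worse than the average. ∎

For a general length $n$ we use $b=\lfloor n/m\rfloor$ blocks and leave the remaining channel uses idle.

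*Lemma 2:* Let $R\ge0$ and $c\ge0$, and let $q$ have length $m$. If $mR(B)\le I_{k,B}(q,s)+c$ for all $k,B,s$, then $\operatorname{dist}(R,\mathcal C)\le(c+\ln|\mathcal S|)/m$.

*Proof:* Fix $\eta>0$ and put $R'=\big(R-(c+\ln|\mathcal S|+2\eta)/m\big)^+$. Apply Lemma 1 with $|\mathcal M_l|=\lceil e^{nR'_l}\rceil$ and $\gamma_{k,B}=\min_sI_{k,B}(q,s)-\eta$. For active pairs, $mR'(B)+\ln|\mathcal S|\le\gamma_{k,B}-\eta$, so the second terms of (6) are $O(e^{-b\eta})$.

Given the earlier blocks and $T_j$, the $j$'th summand in the first term has mean $I_{k,B}(q,T_j)\ge\gamma_{k,B}+\eta$. Almost surely it takes values in a fixed finite set of real numbers. Chebyshev's inequality for martingale differences shows that the first terms are $O(1/b)$. Thus $R'\in\mathcal C$, and we let $\eta\to0$. ∎

The case $c=0$ is the first assertion of Theorem 1.

### B. Cardinality Bounds

Here we deduce Corollary 2 from Theorem 2. We use the following known facts [5, Sections 5.4, 5.6 and Theorem 8.1]. For a memoryless BC $p(y,z|x)$, consider the union over $p(u,x)$ of the sets

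$$\{R\ge0:\ R_0+R_2\le I(U;Z),\ R_1\le I(X;Y|U),\ R_0+R_1+R_2\le I(X;Y)\}.$$

This is the capacity region if $I(X;Y)\ge I(X;Z)$ for every input distribution, and in particular if the channel is degraded. For every memoryless BC, its section $R_2=0$ is the section $R_2=0$ of the capacity region. We apply these facts to $W_{n,s}$.

The right sides of (4) depend on $q$ only through $q(x^n)$, $H(Y^n|U,s)$ and $H(Z^n|U,s)$. These are averages over $U$ of $|\mathcal X|^n+1$ functions of $q(x^n|u)$. By Carathéodory's theorem, $|\mathcal X|^n+2$ values of $U$ suffice. Theorem 2, applied in case (b) to the two messages $M_0,M_1$, now gives the stated bounds.

To compute the region, search over $N$ until (1) holds with some $\delta>0$, and take $n\ge2\kappa/\epsilon$. The right sides of (4) are functions on a fixed simplex with an explicit modulus of continuity. Changing each of them by at most $a$ moves the polytope (4) by at most $a/n$. A fine enough grid therefore approximates $\mathcal D_{n,s}$ to within $\epsilon/2$. ∎

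### C. Converse

Let $R\in\mathcal C$, take codes as in Definition 5, and let $q$ be the test input with $U_l=M_l$ and $X^n=f(M)$. Fano's inequality gives, for all $k,B,s$,

$$I_{k,B}(q,s)\ge(1-P_e)\sum_{l\in B}\ln|\mathcal M_l|-\ln2.$$

Fix $\epsilon>0$ and let $R'=(R-\epsilon)^+$. If $R'(B)>0$, the right side exceeds $nR'(B)$ for large $n$. If $R'(B)=0$, the constraint for $B$ holds trivially. Hence

$$(R-\epsilon)^+\in\mathcal R_n\quad\text{for all large }n. \tag{7}$$

The functions $\operatorname{dist}(\cdot,\mathcal R_n)$ are 1-Lipschitz and $\mathcal C$ is compact, so they tend to zero uniformly on $\mathcal C$. This completes the proof of Theorem 1. ∎

*Proof of Corollary 1:* The converse is the same argument with $U=(M_0,M_2)$. For achievability, write $X^n$ as a function of $U$ and of a finite-valued $U_1$ independent of $U$. Apply Lemma 2 to two messages: $(M_0,M_2)$, carried by $U$ and demanded by both receivers, and $M_1$, carried by $U_1$. In every state, degradedness gives $I(U;Y^n|U_1)\ge I(U;Y^n)\ge I(U;Z^n)$. Also $I(U_1;Y^n|U)=I(X^n;Y^n|U)$, so $I(U,U_1;Y^n)\ge I(U;Z^n)+I(X^n;Y^n|U)$. Thus the inequalities in (3) imply the hypotheses of Lemma 2 with $c=0$. ∎

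### D. Convergence

From now on the channel is indecomposable. We represent it by independent noise variables, using the classical Doeblin splitting.

Call $N$ consecutive channel uses a *frame*. Given the inputs $x^N$ and the starting state $s$, let $\pi$ be the law of the outputs and states in a frame. Let $\pi_1$ be $\pi$ conditioned on the final state being $\sigma(x^N)$. By (1), $\pi=\delta\pi_1+(1-\delta)\pi_0$ for some p.m.f. $\pi_0$.

The noise $\xi$ of a frame consists of a Bernoulli($\delta$) flag $\theta$ and a table of independent samples from $\pi_0$ and $\pi_1$, one pair for each $(x^N,s)$. The channel reads off the entry indexed by $(\theta,x^N,s)$. Let $\nu$ be the law of $\xi$, and take its support as the alphabet of $\xi$. The key property is:

$$\text{if }\theta=1,\text{ the frame ends in state }\sigma(x^N),\text{ whatever its starting state.} \tag{8}$$

A block of length $n$ has $F=\lceil n/N\rceil$ frames. Its outputs and states are functions of its inputs, its starting state and i.i.d. noises $\xi_1,\dots,\xi_F$. If the last frame is short, we pad its inputs with a fixed letter and discard the extra outputs and states. By causality this gives the correct law.

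*Lemma 3:* Let $q$ be a test input of length $bn$. Let $\tilde I_{k,B}(q)$ be the analogue of $I_{k,B}$ for $b$ independent uses of $W_{n,s}$. Then $|I_{k,B}(q,s_0)-\tilde I_{k,B}(q)|\le b\kappa$ for every $s_0$.

*Proof:* Drive both channels with the same inputs and noises, resetting the second channel to $s$ at the start of each block. Call the outputs of receiver $k$ in the two channels $\mathbf Y$ and $\tilde{\mathbf Y}$.

In block $j$, let $\tau_j$ be the index of the first frame with flag 1, or $F$ if there is none. By (8), the two outputs agree in all later frames of that block. Since $\tau_j$ is a truncated geometric variable, $\mathbb E\tau_j\le1/\delta$ and $H(\tau_j)\le1+\ln(1/\delta)\le1/\delta$.

To recover either output from the other, it suffices to know each $\tau_j$ and the first $\tau_j$ frames of each block. Therefore both $H(\mathbf Y|\tilde{\mathbf Y})$ and $H(\tilde{\mathbf Y}|\mathbf Y)$ are at most $b(1+N\beta)/\delta=b\kappa$. The lemma follows from $I(U;\mathbf Y|V)\le I(U;\tilde{\mathbf Y}|V)+H(\mathbf Y|\tilde{\mathbf Y})$ and the symmetric inequality. ∎

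*Proof of Theorem 2:* Let $R\in\mathcal C$, $\epsilon>0$ and $R'=(R-\epsilon)^+$. By (7) and Lemma 3, for large $b$ there is a $q$ with $bnR'(B)\le\tilde I_{k,B}(q)+b\kappa$ for all $k,B$. Apply Lemma 2 to the one-state channel $W_{n,s}$, with rate vector $nR'$, length $b$ and $c=b\kappa$. This gives $\operatorname{dist}(R',\mathcal C_{n,s})\le\kappa/n$.

Conversely, let $R\in\mathcal C_{n,s}$ and $R'=(R-\epsilon)^+$. By (7) for $W_{n,s}$ and Lemma 3, for large $b$ there is a $q$ with $bnR'(B)\le I_{k,B}(q,s_0)+b\kappa$ for all $k,B,s_0$. Lemma 2 gives $\operatorname{dist}(R',\mathcal C)\le(b\kappa+\ln|\mathcal S|)/(bn)$. Let $b\to\infty$, and then let $\epsilon\to0$ in both directions. ∎

### E. Stability of Conditional Entropy

The next lemma bounds the effect of an arbitrary change in the law of the noise. We change one frame at a time, in the spirit of Marton's proof of the blowing-up lemma [18]. Each step differentiates an entropy along a path, a device also used for fidelity-based continuity bounds [19]. Property (8) confines the effect of each step to a short random window.

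*Lemma 4:* Fix a length $n$, an initial state and a receiver, with output $\mathbf Y$. Let $M$ be finite-valued, and let $X^n$ and $V$ be functions of $M$. For any law $Q$ of $(M,\xi_1,\dots,\xi_F)$, put $\bar Q=Q_M\times\nu^F$. Then

$$|H_Q(V|\mathbf Y)-H_{\bar Q}(V|\mathbf Y)|\le24\kappa\sqrt{n\,D(Q\|\bar Q)}.$$

*Proof:* We have $H(V|\mathbf Y)=H(V)+H(\mathbf Y|V)-H(\mathbf Y)$, and $H(V)$ is the same under both laws. It therefore suffices to prove the bound for $H(\mathbf Y|V)$ with 12 in place of 24. The term $H(\mathbf Y)$ is the case of constant $V$.

Let $Q_j$ be the law under which $(M,\xi_1,\dots,\xi_j)$ is distributed as under $Q$, and the later noises are i.i.d. $\nu$ and independent of these variables. Then $Q_0=\bar Q$ and $Q_F=Q$. By the chain rule, the numbers $d_j=D(Q_j\|Q_{j-1})$ sum to $D(Q\|\bar Q)$.

Fix $j$. For $0<t<1$ let $P_t=(1-t)Q_{j-1}+tQ_j$. These laws have a common support, over which all sums below are taken. The law of $\Omega=(M,(\xi_i)_{i\ne j})$ does not depend on $t$, and

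$$\frac{d}{dt}H_{P_t}(\mathbf Y|V)=\sum(Q_j-Q_{j-1})\big(-\ln P_t(\mathbf Y|V)\big). \tag{9}$$

*Localization.* For each fixed $\ell\ge1$, let $\mathbf Y_\ell^{\rm in}$ be the outputs in those of the frames $j,\dots,j+\ell$ that exist, and let $\mathbf Y_\ell^{\rm out}$ be the remaining outputs. Then $-\ln P_t(\mathbf Y|V)=G_\ell+\Gamma_\ell$, where

$$G_\ell=-\ln P_t(\mathbf Y_\ell^{\rm out}|V),\qquad\Gamma_\ell=-\ln P_t(\mathbf Y_\ell^{\rm in}|\mathbf Y_\ell^{\rm out},V)\ge0.$$

This identity holds at every sample point for every $\ell$, so we may substitute a random index. Let $\tau$ be the least $\ell\ge1$ such that $j+\ell\ge F$ or $\theta_{j+\ell}=1$.

The index $\tau$ is a function of $\Omega$. The outputs before frame $j$ do not depend on $\xi_j$, and by (8) neither do those after frame $j+\tau$. Hence $G_\tau$ is a function of $\Omega$. Its expectations under $Q_j$ and $Q_{j-1}$ coincide, so (9) becomes

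$$\frac{d}{dt}H_{P_t}(\mathbf Y|V)=\sum(Q_j-Q_{j-1})\,\Gamma_\tau. \tag{10}$$

*Second moment.* The variable $\mathbf Y_\ell^{\rm in}$ takes at most $e^{2\ell N\beta}$ values, so $P_t(\Gamma_\ell>a)\le e^{2\ell N\beta-a}$. Put

$$\Lambda=\sup_{\ell\ge1}\big(\Gamma_\ell-\ell(2N\beta+\ln2)\big)^+.$$

A union bound gives $P_t(\Lambda>a)\le\sum_{\ell\ge1}2^{-\ell}e^{-a}=e^{-a}$ for $a\ge0$, and hence $\mathbb E\Lambda^2\le2$. Under $P_t$ the flags after frame $j$ are i.i.d. Bernoulli($\delta$), so $\mathbb E\tau^2\le2/\delta^2$. Since $0\le\Gamma_\tau\le\tau(2N\beta+\ln2)+\Lambda$, Minkowski's inequality yields

$$\big(\mathbb E_{P_t}\Gamma_\tau^2\big)^{1/2}\le\frac{\sqrt2\,(2N\beta+\ln2)}{\delta}+\sqrt2\le3\kappa. \tag{11}$$

*Integration.* Let $\mu(t)=\min\{t,1-t\}$, so that $P_t\ge\mu(t)(Q_j+Q_{j-1})$. The squared Hellinger distance is at most the relative entropy, so

$$\sum\frac{(Q_j-Q_{j-1})^2}{P_t}\le\frac2{\mu(t)}\sum\big(\sqrt{Q_j}-\sqrt{Q_{j-1}}\big)^2\le\frac{2d_j}{\mu(t)}.$$

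By (11) and the Cauchy–Schwarz inequality, (10) is at most $3\kappa\sqrt{2d_j/\mu(t)}$ in absolute value. The entropy is continuous on $[0,1]$, and $\int_0^1\mu(t)^{-1/2}dt=2\sqrt2$. Therefore

$$|H_{Q_j}(\mathbf Y|V)-H_{Q_{j-1}}(\mathbf Y|V)|\le12\kappa\sqrt{d_j}.$$

Summing over $j$ and using $\sum_j\sqrt{d_j}\le\sqrt{F\sum_jd_j}$ with $F\le n$ completes the proof. ∎

### F. Strong Converse

We prove Theorem 3(a). The first step conditions on correct decoding, as in the change-of-measure method [20]. For memoryless channels, the Fano inequality of [11] could play the role that Lemma 4 plays here.

Let $M=(M_l)_{l\in\mathcal L}$ and $\alpha=P_c(s)=e^{-d}$. Let $P$ be the true law of $(M,\xi_1,\dots,\xi_F)$, and let $Q$ be $P$ conditioned on all receivers being correct. Then $D(Q\|\bar Q)\le D(Q\|P)=d$ and $H_Q(M_{A_k}|\mathbf Y_k)=0$. By Lemma 4,

$$H_{\bar Q}(M_{A_k}|\mathbf Y_k)\le24\kappa\sqrt{nd}.$$

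Under $\bar Q$ the channel has its true law, and the messages have the law $Q_M(w)=P_M(w)a(w)/\alpha$. Here $a(w)\le1$ is the probability of correct decoding given $M=w$. In particular $H_Q(M)\ge nR(\mathcal L)-d$, so

$$H_Q(M_B|M_{A_k\setminus B})\ge H_Q(M)-H_Q(M_{\mathcal L\setminus B})\ge nR(B)-d.$$

Combining the last two displays gives

$$I_{\bar Q}(M_B;\mathbf Y_k|M_{A_k\setminus B})\ge nR(B)-d-24\kappa\sqrt{nd}. \tag{12}$$

The messages need not be independent under $\bar Q$. We restore independence by rejection sampling. Take independent uniform message tuples $M^{(1)},\dots,M^{(r)}$ and set $U_l=(M_l^{(1)},\dots,M_l^{(r)})$. The $U_l$ are independent. Accept copy $i$ with probability $a(M^{(i)})$, using independent coins. Let $J$ be the first accepted index, and send $X^n=f(M^{(J)})$. If no copy is accepted, put $J=r+1$ and send a fixed word. This defines a test input $q_r$.

The index $J$ is a truncated geometric variable with parameter $\alpha$, so $H(J)\le1+d$. Given $J=i\le r$, the copies are independent, copy $i$ has law $Q_M$, and the output depends on that copy alone. Consequently

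$$\begin{aligned}I_{k,B}(q_r,s)&\ge I(U_B;\mathbf Y_k|U_{A_k\setminus B},J)-H(J)\\&\ge\big(1-(1-\alpha)^r\big)\,I_{\bar Q}(M_B;\mathbf Y_k|M_{A_k\setminus B})-1-d.\end{aligned}$$

Regard $q_r$ as a test input of length one for the one-state channel $W_{n,s}$. Apply Lemma 2 using (12), and let $r\to\infty$. We obtain

$$\operatorname{dist}(R,\mathcal C_{n,s})\le\frac{24\kappa\sqrt{nd}+2d+1}{n}.$$

Passing to $\mathcal C$ by Theorem 2 adds $\kappa/n$. Since $\kappa\ge1$, this proves (5).

For the last assertion, suppose that $d<nE(\Delta)$ and $n\ge4\kappa/\Delta$. Then $d\le n$, and (5) gives

$$\operatorname{dist}(R,\mathcal C)\le26\kappa\sqrt{d/n}+2\kappa/n<\tfrac{26}{70}\Delta+\tfrac12\Delta<\Delta.\qquad∎$$

### G. Error Exponent

We prove Theorem 3(b) by using a good code as a test input. Take codes of lengths $m\to\infty$ with encoders $f$, message sets $\mathcal U_l$, error probabilities $\epsilon_m\to0$, and $\ln|\mathcal U_l|\ge m(R_l^*-o(1))$. Put $\mathcal U=\prod_l\mathcal U_l$. By Fano's inequality, $\ln|\mathcal U|=O(m)$.

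We first make the code reliable for every message distribution, by a variant of an argument of Willems [21]. Call a tuple *good* if its conditional error probability is at most $2|\mathcal S|\epsilon_m$ from every initial state. By Markov's inequality, at least half of the tuples are good.

Identify each $\mathcal U_l$ with a cyclic group, and draw $r=\lfloor\log_2|\mathcal U|\rfloor+1$ independent uniform shifts $v_1,\dots,v_r\in\mathcal U$. Since $|\mathcal U|2^{-r}<1$, some choice of shifts gives every $u$ an index $i(u)$ for which $u+v_{i(u)}$ is good. Set $X^m=f(U+v_{i(U)})$. For *every* law of $U$, every initial state and every $k$, Fano's inequality gives

$$H(U_{A_k}|\mathbf Y_k)\le\ln r+\ln2+2|\mathcal S|\epsilon_m\ln|\mathcal U|=:m\eta_m,\qquad\eta_m\to0. \tag{13}$$

Let $q$ be this test input with $U$ uniform, and put $h_{k,s}=-\ln q_s(U_{A_k}|\mathbf Y_k)$. Fix $k$ and the initial state $s$, and let $P$ be the true law of $U$ and the noises. For any other law $Q$, write $D=D(Q\|P)$, and note that $D(Q\|\bar Q)\le D$. Data processing, Lemma 4 and (13) give

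$$\mathbb E_Qh_{k,s}\le H_Q(U_{A_k}|\mathbf Y_k)+D\le m\eta_m+24\kappa\sqrt{mD}+D.$$

For $0<\lambda\le\frac12$, the Gibbs variational formula now yields

$$\ln\mathbb E_Pe^{\lambda h_{k,s}}=\max_Q\{\lambda\mathbb E_Qh_{k,s}-D(Q\|P)\}\le m(\lambda\eta_m+288\kappa^2\lambda^2). \tag{14}$$

Apply Lemma 1 with $R=(R^*-\Delta)^+$, $|\mathcal M_l|=\lceil e^{nR_l}\rceil$ and $\gamma_{k,B}=\sum_{l\in B}\ln|\mathcal U_l|-m\Delta/2$. For active pairs we have $R(B)\le R^*(B)-\Delta$. The second terms of (6) therefore decay in $n$ with exponent at least $\Delta/2-o(1)$, where $o(1)$ refers to $m\to\infty$.

For the first terms, Bayes' rule gives

$$\imath_{k,B,s}=\ln\frac{q_s(U_B|\mathbf Y_k,U_{A_k\setminus B})}{q(U_B)}\ge\sum_{l\in B}\ln|\mathcal U_l|-h_{k,s}.$$

Each first term is thus at most the probability that the sum of $h_{k,T_j}$ over the $b$ blocks exceeds $bm\Delta/2$. The bound (14) holds for every starting state, so it applies to each block conditionally on the past. Chernoff's bound with $\lambda=\Delta/(1152\kappa^2)$ gives the exponent

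$$\frac{\lambda\Delta}2-288\kappa^2\lambda^2-\lambda\eta_m=\frac{\Delta^2}{4608\kappa^2}-\lambda\eta_m.$$

Fix $m$ so large that both exponents strictly exceed $E(\Delta)=\Delta^2/(4900\kappa^2)$. Then $P_e\le e^{-nE(\Delta)}$ for all large $n$. ∎
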